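\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Finite products of Toeplitz operators]{Finite products of Toeplitz operators with harmonic symbols on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
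The {\it weighted Bergman space} $A^2_\alpha$, $\alpha>-1$, consists of the holomorphic functions on the unit ball of $\CC^n$ which are square integrable against $(1-|z|^2)^\alpha$. Let $u_1,\ldots,u_N$ be nonzero bounded harmonic functions on the ball, and assume that all of them, with at most one exception, extend continuously to a common nonempty open subset of the sphere. We prove that the product $T_{u_1}\cdots T_{u_N}$ of the associated Toeplitz operators has infinite rank. In fact, its approximation numbers satisfy
$$
s_\ell(T_{u_1}\cdots T_{u_N})\geq c\,\ell^{-N/n},\qquad \ell\geq 1,
$$
for some $c>0$. The number $N$ is arbitrary. This settles the question on the number of factors left open by the zero-product theorem of Choe and Koo, which allows $n+3$ factors with H\"older continuous symbols, or $n+2$ factors under a local H\"older condition.

The proof rests on the asymptotics of the homogeneous parts of a Toeplitz operator, combined with a dimension count. It also applies to $\mathcal M$-harmonic symbols. On the polydisc, we obtain a zero-product theorem for any number of weighted multi-Toeplitz operators with smooth symbols.
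\end{abstract}

\maketitle

\section*{Introduction}

A Toeplitz operator $T_\varphi$ on the Hardy space $H^2(\DD)$ is the compression of the multiplication by a function $\varphi\in L^\infty(\TT)$. Brown and Halmos \cite{BH} identified these operators with the solutions of the equation
$$
S^*XS=X,
$$
where $S$ is the shift, and showed that $T_\varphi T_\psi=0$ only if $\varphi=0$ or $\psi=0$. The corresponding problem for longer products was solved for five factors by Guo \cite{Guo}, for six by Gu \cite{Gu}, and in general by Aleman and Vukoti\'c \cite{AV}.

On Bergman spaces, the natural counterparts of the functions in $L^\infty(\TT)$ are the bounded harmonic functions. Ahern and \v Cu\v ckovi\'c \cite{AC} proved the zero-product theorem for two such symbols on the disc. Choe and Koo \cite{CK} considered the unit ball $\BB\subset\CC^n$ and obtained it in the following cases:
\begin{enumerate}
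\item[(a)] two factors, with symbols continuous up to an open piece of the boundary;
\item[(b)] $n+2$ factors, with symbols H\"older continuous up to an open piece of the boundary;
\item[(c)] $n+3$ factors, with symbols H\"older continuous on the closed ball.
\end{enumerate}
Their work left open whether the number of factors has to be restricted. Choe, Koo, and Lee treated the polydisc \cite{CKL1} and products of finite rank \cite{CKL2}, again for a limited number of factors. For recent work on harmonic symbols, see Wang and Zhao \cite{WZ} for the ball and Liu, Qin, and Huang \cite{LQH} for the Fock space. Products of arbitrary length have been handled for radial symbols \cite{Le} and for finite sums of quasi-homogeneous symbols \cite{CHS}.

We show here that no restriction on the number of factors is needed, in any dimension and for any standard weight. Moreover, the H\"older condition can be replaced by continuity, one of the symbols needs no boundary regularity at all, and the product has infinite rank.

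Our approach has points in common with the Brown-Halmos type characterizations of Louhichi and Olofsson \cite{LO}, Eschmeier and Langend\"orfer \cite{EL}, and Popescu \cite{Po}. The method of \cite{Po} is to split an operator into its homogeneous parts with respect to the gauge action. On each part, the Brown-Halmos map acts through explicit scalar weights coming from the Cauchy dual, and the operator is then recovered by approximation. Scalar weights also appear here, and can be expressed through the {\it defect} in the Brown-Halmos equation. Near an open set of the sphere on which a harmonic function $u$ vanishes, $T_u$ is the defect of another Toeplitz operator, and in degree $p$ the defect map is asymptotically the multiplication by $(\alpha+1)/p$. A product with $\kappa$ vanishing factors should therefore have size $p^{-\kappa}$.

The difficulty is that a nonsmooth symbol sends a small part of a vector of degree $p$ to low degrees, where it escapes this decay. For large $\kappa$, that part can dominate. We do not estimate it. Instead, we delete the low degrees between consecutive factors, which changes the product by an operator of relatively small rank. Arguments of this kind go back to Szeg\H o's limit theorem and to the perturbation theory of Birman and Solomyak \cite{BS}. Pushnitski \cite{Pu} found the spectral asymptotics of a single Toeplitz operator on the disc whose symbol vanishes like a power of the distance to the circle. For symbols smooth on the closed ball, the expected order of a product is given by the calculus of Boutet de Monvel and Guillemin \cite{BG}. Our proofs do not use these results.

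Section 1 describes the action of the defect map on homogeneous parts and computes products with polynomial symbols modulo the compact operators.

Section 2 contains the main estimate (see Theorem \ref{local}). It concerns arbitrary bounded symbols $f_1,\ldots,f_N$ which vanish to exact orders $\kappa_1,\ldots,\kappa_N$ on a piece of the sphere, and reads
$$
s_\ell(T_{f_1}\cdots T_{f_N})\geq c\,\ell^{-(\kappa_1+\cdots+\kappa_N)/n}.
$$

Section 3 applies this estimate to harmonic symbols and answers the question on the number of factors (see Theorem \ref{main}). It also shows that the exponent in Theorem \ref{harm} cannot be improved.

Section 4 deals with the weighted multi-Toeplitz operators of \cite{Po} on the polydisc.

Two questions are not settled here. On the ball, we do not treat the case in which, throughout the sphere, two or more of the boundary functions have zero sets that are interlaced with their complements (see Corollary \ref{inter}). On the polydisc, our result requires smooth boundary functions.

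\section{Homogeneous parts and the Brown-Halmos defect}

This section fixes the notation and collects what we need about Toeplitz operators with polynomial symbols.

Let $\Sp$ be the unit sphere of $\CC^n$, $n\geq1$, with normalized surface measure $\sigma$. Fix $\alpha>-1$ and set
$$
\rho(z):=1-|z|^2,\qquad \lambda:=n+1+\alpha.
$$
Let $v_\alpha$ be the probability measure on $\BB$ with density proportional to $\rho^\alpha$, and let $A^2_\alpha$ be the space of holomorphic functions in $L^2(v_\alpha)$. The orthogonal projection $P$ onto $A^2_\alpha$ has kernel $(1-\langle z,w\rangle)^{-\lambda}$. For a bounded Borel function $f$, we write $M_f$ for the multiplication by $f$ on $L^2(v_\alpha)$, and $T_f:=PM_f|_{A^2_\alpha}$. We put $M_i:=T_{z_i}$ and use multi-index notation for products of these operators. When it exists, the radial limit of $f$ at $\zeta\in\Sp$ is denoted by $f^*(\zeta)$.

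The Hilbert-Schmidt norm of an operator $A$ is $\|A\|_2$, and its {\it approximation numbers} are
$$
s_\ell(A):=\inf\{\|A-F\|:\ \rank F<\ell\},\qquad \ell\geq1.
$$
They are nonincreasing and satisfy
\begin{equation}\label{fan}
s_{\ell+\ell'-1}(A+B)\leq s_\ell(A)+s_{\ell'}(B),\qquad s_{\ell+\ell'-1}(AB)\leq s_\ell(A)s_{\ell'}(B).
\end{equation}

The spectral subspaces of the gauge action $h(z)\mapsto h(e^{i\theta}z)$ on $A^2_\alpha$ are the spaces $\cE_p$ of homogeneous polynomials of degree $p\geq0$. Let $P_p$ be the orthogonal projection onto $\cE_p$, and set
$$
d_p:=\dim\cE_p=\binom{p+n-1}{n-1},\qquad D:=\sum_{p\geq0}(p+1)P_p.
$$
Expressions involving positive powers of $D$ are first defined on polynomials. An operator $A$ is {\it homogeneous of degree} $s\in\ZZ$ if $A\cE_p\subset\cE_{p+s}$ for all $p$, where $\cE_p:=\{0\}$ for $p<0$.

Let $\mu_p$ be the probability measure on $[0,1)$ proportional to $r^{2p+2n-1}(1-r^2)^\alpha dr$. For each $r_0<1$, the mass $\mu_p([0,r_0])$ tends to zero exponentially as $p\to\infty$. For an integer $\kappa\geq0$, the beta integral gives
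\begin{equation}\label{omega}
\omega_\kappa(p):=\int_0^1(1-r^2)^\kappa d\mu_p(r)=\frac{\gamma_\kappa}{(p+\lambda)_\kappa},\qquad \gamma_\kappa:=(\alpha+1)_\kappa,
\end{equation}
where $(x)_\kappa:=x(x+1)\cdots(x+\kappa-1)$ and $(x)_0:=1$. In particular, $(p+1)^\kappa\omega_\kappa(p)$ is at most $\gamma_\kappa$ and tends to $\gamma_\kappa$. Integration in polar coordinates yields
\begin{equation}\label{radial}
T_{\rho^\kappa}=\sum_{p\geq0}\omega_\kappa(p)P_p,\qquad
\|\rho^\kappa h\|^2=\sum_{p\geq0}\omega_{2\kappa}(p)\|P_ph\|^2\leq\gamma_{2\kappa}\|D^{-\kappa}h\|^2
\end{equation}
for $h\in A^2_\alpha$. If $\{e_i\}$ is an orthonormal basis of $\cE_p$, then $\sum_i|e_i(z)|^2$ is unitarily invariant, and so it is a constant multiple of $|z|^{2p}$. Hence, for every bounded Borel function $f$,
\begin{equation}\label{HS}
\|M_fP_p\|_2^2=d_p\int_0^1\int_\Sp|f(r\zeta)|^2\,d\sigma(\zeta)\,d\mu_p(r).
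\end{equation}

\begin{definition}
The Brown-Halmos defect of an operator $X$ on $A^2_\alpha$ is $(id-\Psi)(X)$, where
$$
\Psi(X):=\sum_{i=1}^nM_i^*XM_i.
$$
\end{definition}

On the Hardy space of the sphere, the operators with zero defect are the Toeplitz operators \cite{DJ}. On $A^2_\alpha$ we have $\Psi(T_g)=T_{|z|^2g}$, and therefore
$$
(id-\Psi)^\kappa(T_g)=T_{\rho^\kappa g}.
$$
If $q=\bar z^\beta z^{\beta'}$, then $T_{\rho^\kappa q}=M^{*\beta}T_{\rho^\kappa}M^{\beta'}$ is homogeneous of degree $|\beta'|-|\beta|$, and \eqref{radial} shows that
\begin{equation}\label{scalar}
(id-\Psi)^\kappa(T_q)P_p=\omega_\kappa(p+|\beta'|)\,T_qP_p.
\end{equation}
Thus the defect map acts on $T_q$ by scalar weights. When $n=1$ and $\alpha=m-2$, the numbers $(1-\omega_1(p))^{-1}=(p+m)/(p+1)$ are the eigenvalues of $(M_1^*M_1)^{-1}$, which are the Cauchy dual weights of \cite{LO} and \cite{Po}.

From now on, a {\it polynomial symbol} is a polynomial in $z$ and $\bar z$.

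\begin{lemma}\label{poly}
If $q,q'$ are polynomial symbols, then $T_qT_{q'}-T_{qq'}$ is compact and
$$
\lim_{p\to\infty}\frac{\|T_qP_p\|_2^2}{d_p}=\|q\|^2_{L^2(\sigma)}.
$$
\end{lemma}
\begin{proof}
Since $\|z^\beta\|^2=\beta!/(\lambda)_{|\beta|}$, we have
$$
(M_i^*M_i-M_iM_i^*)z^\beta=\left(\frac{\beta_i+1}{\lambda+|\beta|}-\frac{\beta_i}{\lambda+|\beta|-1}\right)z^\beta,
$$
and the coefficient tends to zero as $|\beta|\to\infty$. This commutator equals $H_i^*H_i$, where $H_i:=(I-P)M_{\bar z_i}P$. So $H_i$ is compact, and so is $PM_{z_i}-M_{z_i}P=H_i^*$. It follows that $P$ commutes with every $M_q$ modulo the compact operators, which proves the first assertion. It also follows that $\|(I-P)M_qP_p\|\to0$, whence
$$
\|T_qP_p\|_2^2=\|M_qP_p\|_2^2-o(d_p).
$$
The second assertion is now a consequence of \eqref{HS}.
\end{proof}

\begin{proposition}\label{model}
Let $q_1,\ldots,q_N$ be polynomial symbols and $\kappa_1,\ldots,\kappa_N$ nonnegative integers. Set $q:=q_1\cdots q_N$, $\kappa:=\kappa_1+\cdots+\kappa_N$, and $\gamma:=\gamma_{\kappa_1}\cdots\gamma_{\kappa_N}$. Then there is a compact operator $K$ such that
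$$
T_{\rho^{\kappa_1}q_1}\cdots T_{\rho^{\kappa_N}q_N}=(\gamma T_q+K)D^{-\kappa}.
$$
\end{proposition}
\begin{proof}
By \eqref{omega} and \eqref{scalar}, the operator $A_j:=T_{\rho^{\kappa_j}q_j}D^{\kappa_j}$ is a finite sum of bounded homogeneous operators, and $A_j-\gamma_{\kappa_j}T_{q_j}$ is compact. If $A$ is bounded and homogeneous of degree $s$, and $t\geq0$, then
$$
D^{-t}AD^tP_p=\left(\frac{p+1}{p+s+1}\right)^tAP_p\qquad\text{for } p+s\geq0,
$$
and both $D^{-t}AD^t$ and $A$ vanish on $\cE_p$ for $p+s<0$. Hence $D^{-t}AD^t-A$ is compact. With $t_j:=\sum_{i<j}\kappa_i$, we have
$$
T_{\rho^{\kappa_1}q_1}\cdots T_{\rho^{\kappa_N}q_N}D^\kappa=(D^{-t_1}A_1D^{t_1})\cdots(D^{-t_N}A_ND^{t_N}).
$$
Modulo the compact operators, the right-hand side equals $\gamma T_{q_1}\cdots T_{q_N}$, and Lemma \ref{poly} applies.
\end{proof}

\section{A lower bound for products of Toeplitz operators}

We now pass from polynomial symbols to measurable ones. The estimate is proved first under a hypothesis on the whole ball and then localized near a boundary point. Harmonicity plays no role in this section.

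\begin{theorem}\label{global}
Let $g_1,\ldots,g_N$ be bounded Borel functions on $\BB$ with radial limits almost everywhere, and assume that $G:=g_1^*\cdots g_N^*$ is not zero almost everywhere. Let $\kappa_1,\ldots,\kappa_N$ be nonnegative integers with sum $\kappa$. Then there is $c>0$ such that
$$
s_\ell\left(T_{\rho^{\kappa_1}g_1}\cdots T_{\rho^{\kappa_N}g_N}\right)\geq c\,\ell^{-\kappa/n},\qquad \ell\geq1.
$$
\end{theorem}
\begin{proof}
Denote the product by $X$. We may assume that $|g_j|\leq1$ for all $j$. Let $\gamma$ be as in Proposition \ref{model}, and put
$$
a:=2^{-\kappa}\|G\|_{L^2(\sigma)}>0.
$$
We choose three parameters, in this order: $\delta>0$, then $\epsilon>0$, and finally a large integer $R$. Fix $\delta\in(0,1/2)$ with $N\delta^n<a^2/32$. Consider the projections
$$
Q_R:=\sum_{p\geq\delta R}P_p,\qquad W_R:=\sum_{R\leq p<2R}P_p,\qquad W_R':=\sum_{R/2\leq p<3R}P_p,
$$
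and let $w_R:=\rank W_R$. As $R\to\infty$,
\begin{equation}\label{dims}
w_R\sim\frac{(2^n-1)R^n}{n!},\qquad \rank(I-Q_R)\sim\frac{\delta^nR^n}{n!},\qquad \rank W'_R=O(w_R).
\end{equation}

{\bf Step I.} We delete the low degrees. Set
$$
Y_j:=R^{\kappa_j}T_{\rho^{\kappa_j}g_j}Q_R,\qquad X_R:=Y_1\cdots Y_N.
$$
By \eqref{radial},
\begin{equation}\label{bound}
\|Y_j\|\leq\gamma_{2\kappa_j}^{1/2}\,\delta^{-\kappa_j}.
\end{equation}
Each $Y_j$ differs from $R^{\kappa_j}T_{\rho^{\kappa_j}g_j}$ by an operator of rank at most $\rank(I-Q_R)$. By \eqref{dims} and the choice of $\delta$, for all large $R$,
\begin{equation}\label{rank}
\rank(R^\kappa X-X_R)\leq N\rank(I-Q_R)\leq\frac{a^2w_R}{32}.
\end{equation}

{\bf Step II.} We replace each factor by one with finitely many homogeneous parts. Given $\epsilon>0$, choose polynomial symbols $q_j$ with
$$
\sup_\BB|q_j|\leq1,\qquad\|q_j-g_j^*\|_{L^2(\sigma)}<\epsilon.
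$$
To find them, approximate $g_j^*$ by a continuous function bounded by $1$, extend it to the closed ball with the same bound, and use the Stone-Weierstrass theorem. Define $\widetilde Y_j$ and $\widetilde X_R$ as in Step I, with $q_j$ in place of $g_j$. The bound \eqref{bound} holds for $\widetilde Y_j$ as well.

By dominated convergence, there is $r_0<1$ such that
$$
\int_\Sp|g_j(r\zeta)-q_j(r\zeta)|^2d\sigma(\zeta)\leq\epsilon^2,\qquad r_0<r<1,\quad 1\leq j\leq N.
$$
For $r\leq r_0$ the integral is at most $4$. Relation \eqref{HS} therefore gives
$$
\|(Y_j-\widetilde Y_j)P_p\|_2^2\leq d_pR^{2\kappa_j}\left(\epsilon^2\omega_{2\kappa_j}(p)+4\mu_p([0,r_0])\right).
$$
We sum over $R/2\leq p<3R$ and use \eqref{omega}, \eqref{dims}, and the exponential decay of $\mu_p([0,r_0])$. This gives a constant $C$, independent of $\epsilon$, such that for all large $R$,
\begin{equation}\label{onefactor}
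\|(Y_j-\widetilde Y_j)W_R'\|_2\leq C\epsilon\,w_R^{1/2}.
\end{equation}

Each $\widetilde Y_j$ changes degrees by an amount which is bounded independently of $R$. So, for large $R$, all the operators $\widetilde Y_{j+1}\cdots\widetilde Y_NW_R$ have their ranges in the range of $W_R'$. We write
$$
(X_R-\widetilde X_R)W_R=\sum_{j=1}^NY_1\cdots Y_{j-1}(Y_j-\widetilde Y_j)W_R'\widetilde Y_{j+1}\cdots\widetilde Y_NW_R
$$
and apply \eqref{bound} and \eqref{onefactor}. For large $R$, we obtain
\begin{equation}\label{allfactors}
\|(X_R-\widetilde X_R)W_R\|_2\leq C_\delta\,\epsilon\,w_R^{1/2},
\end{equation}
where $C_\delta$ depends on neither $\epsilon$ nor $R$. Now fix $\epsilon$ so small that
$$
C_\delta\,\epsilon<\frac{\gamma a}{4},\qquad N\epsilon<\frac14\|G\|_{L^2(\sigma)}.
$$

{\bf Step III.} We identify the main term. Since $W_R'\leq Q_R$, the projections $Q_R$ can be omitted from $\widetilde X_RW_R$ when $R$ is large. By Proposition \ref{model}, with $q:=q_1\cdots q_N$,
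$$
\widetilde X_RW_R=Z_R+KR^\kappa D^{-\kappa}W_R,\qquad Z_R:=\gamma T_qR^\kappa D^{-\kappa}W_R,
$$
where $K$ is compact and independent of $R$. On the range of $W_R$, the eigenvalues of $R^\kappa D^{-\kappa}$ lie in $[2^{-\kappa},1]$. Since $\|KW_R\|\to0$, the term containing $K$ has Hilbert-Schmidt norm $o(w_R^{1/2})$. Together with \eqref{allfactors}, this shows that for large $R$,
\begin{equation}\label{error}
\|X_RW_R-Z_R\|_2\leq\frac14\gamma a\,w_R^{1/2}.
\end{equation}
We have $|q|\leq1$ and $\|q\|_{L^2(\sigma)}\geq\|G\|_{L^2(\sigma)}-N\epsilon>\frac34\|G\|_{L^2(\sigma)}$. Hence Lemma \ref{poly} implies, for large $R$, that
\begin{equation}\label{mainterm}
\|Z_R\|\leq\gamma,\qquad\|Z_R\|_2\geq\frac34\gamma a\,w_R^{1/2}.
\end{equation}
The point is that the constants in \eqref{mainterm}, unlike those in \eqref{bound}, do not involve $\delta$.

{\bf Step IV.} We count dimensions. Let $F$ be an operator of rank at most $a^2w_R/32$, and let $\Pi$ be the orthogonal projection onto
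$$
\operatorname{range}W_R\,\cap\,\ker F\,\cap\,\ker(R^\kappa X-X_R).
$$
By \eqref{rank}, the projection $W_R-\Pi$ has rank at most $a^2w_R/16$. Thus $\|Z_R(W_R-\Pi)\|_2\leq\frac14\gamma a\,w_R^{1/2}$. Since $R^\kappa(X-F)\Pi=X_R\Pi$, relations \eqref{error} and \eqref{mainterm} give
\begin{equation*}
\begin{split}
R^\kappa\|X-F\|\,w_R^{1/2}\geq\|X_R\Pi\|_2
&\geq\|Z_R\|_2-\|Z_R(W_R-\Pi)\|_2-\|X_RW_R-Z_R\|_2\\
&\geq\frac14\gamma a\,w_R^{1/2}.
\end{split}
\end{equation*}
Therefore $s_\ell(X)\geq\frac14\gamma aR^{-\kappa}$ whenever $R$ is large and $\ell\leq a^2w_R/32$. By \eqref{dims}, for every $\ell\geq1$ there is such an $R$ with $R\leq C'\ell^{1/n}$, where $C'$ does not depend on $\ell$. This gives the stated inequality.
\end{proof}

Let $\cS$ denote the set of operators $A$, on $L^2(v_\alpha)$ or on $A^2_\alpha$, such that $s_\ell(A)=O(\ell^{-t})$ for every $t>0$. By \eqref{fan}, it is a two-sided ideal.

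\begin{lemma}\label{offdiag}
Let $L,L'$ be closed subsets of $\overline\BB$ with $L\cap L'\cap\Sp=\emptyset$. If $\chi$ and $\chi'$ are bounded Borel functions which vanish outside $L$ and $L'$, respectively, then $M_\chi PM_{\chi'}\in\cS$.
\end{lemma}
\begin{proof}
For $z,w\in\overline\BB$, the equality $\langle z,w\rangle=1$ forces $z=w\in\Sp$. By compactness, there is $\theta<1$ such that $|1+\langle z,w\rangle|\leq2\theta$ on $L\times L'$. On this set,
$$
(1-\langle z,w\rangle)^{-\lambda}=2^{-\lambda}\sum_{i=0}^\infty\frac{(\lambda)_i}{i!}\left(\frac{1+\langle z,w\rangle}{2}\right)^i,
$$
and the remainder after the terms with $i\leq p$ tends to zero uniformly and exponentially in $p$. The partial sum is a polynomial of degree at most $p$ in $z$. After multiplication by $\chi(z)\chi'(w)$, it is the kernel of an operator of rank at most $\binom{p+n}{n}$. Since $v_\alpha$ is a finite measure, the lemma follows.
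\end{proof}

\begin{lemma}\label{cut}
Let $\zeta_0\in\Sp$ and $r_1>\cdots>r_{N+1}>0$, and let $\chi_j$ be the characteristic function of $\{z\in\BB:|z-\zeta_0|<r_j\}$. For any bounded Borel functions $f_1,\ldots,f_{N+1}$,
$$
\left(T_{f_1}\cdots T_{f_N}-T_{\chi_1f_1}\cdots T_{\chi_Nf_N}\right)T_{\chi_{N+1}f_{N+1}}\in\cS.
$$
\end{lemma}
\begin{proof}
Replace $f_j$ by $\chi_jf_j$ successively for $j=N,N-1,\ldots,1$. At each step, the change in the product contains the factor $M_{1-\chi_j}PM_{\chi_{j+1}}$, which belongs to $\cS$ by Lemma \ref{offdiag}.
\end{proof}

We can now state the estimate in the form in which it will be used.

\begin{theorem}\label{local}
Let $f_1,\ldots,f_N$ be bounded Borel functions on $\BB$, let $V\subset\CC^n$ be open, and let $\kappa_1,\ldots,\kappa_N$ be nonnegative integers with sum $\kappa$. Assume that
\begin{enumerate}
\item[(i)] each $g_j:=f_j/\rho^{\kappa_j}$ is bounded on $V\cap\BB$ and has radial limits almost everywhere on $V\cap\Sp$;
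\item[(ii)] $g_1^*\cdots g_N^*\neq0$ on a subset of $V\cap\Sp$ of positive measure.
\end{enumerate}
Then there is $c>0$ such that $s_\ell(T_{f_1}\cdots T_{f_N})\geq c\,\ell^{-\kappa/n}$ for all $\ell\geq1$.
\end{theorem}
\begin{proof}
Choose $\zeta_0\in V\cap\Sp$ such that every neighborhood of $\zeta_0$ meets the set in (ii) in positive measure. Take $\chi_1,\ldots,\chi_{N+1}$ as in Lemma \ref{cut}, with $r_1$ so small that the ball of radius $r_1$ about $\zeta_0$ lies in $V$. The $N+1$ functions $\chi_1g_1,\ldots,\chi_Ng_N,\chi_{N+1}$ satisfy the hypothesis of Theorem \ref{global}, and we use the exponents $\kappa_1,\ldots,\kappa_N,0$. So the operator
$$
X':=T_{\chi_1f_1}\cdots T_{\chi_Nf_N}T_{\chi_{N+1}}
$$
satisfies $s_\ell(X')\geq c'\ell^{-\kappa/n}$ for some $c'>0$. Let $X:=T_{f_1}\cdots T_{f_N}$. By Lemma \ref{cut}, $X'-XT_{\chi_{N+1}}\in\cS$, and \eqref{fan} gives
$$
s_\ell(X)\geq s_\ell(XT_{\chi_{N+1}})\geq s_{2\ell-1}(X')-o(\ell^{-\kappa/n}).
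$$
This is the desired bound for large $\ell$. It extends to all $\ell$, with a smaller constant, because $s_\ell(X)$ is nonincreasing.
\end{proof}

\section{Zero products with harmonic symbols}

Here we check that harmonic symbols fit the hypotheses of Theorem \ref{local}, derive the zero-product theorem, and describe the case that remains.

A bounded harmonic function $u$ on $\BB$ has radial limits almost everywhere, and
\begin{equation}\label{poisson}
u(z)=\int_\Sp\frac{\rho(z)}{|z-\xi|^{2n}}\,u^*(\xi)\,d\sigma(\xi).
\end{equation}
The same holds for a bounded $\mathcal M$-harmonic function, that is, one annihilated by the invariant Laplacian, with the kernel $\rho(z)^n|1-\langle z,\xi\rangle|^{-2n}$. See \cite{ABR} and \cite{Ru}.

\begin{lemma}\label{order}
Let $u\neq0$ be a bounded harmonic or $\mathcal M$-harmonic function on $\BB$, and assume that $u^*=0$ almost everywhere near $\zeta_0\in\Sp$. Then there are an integer $\kappa\geq1$, a neighborhood $V$ of $\zeta_0$ in $\CC^n$, and a bounded real analytic function $g$ on $V$ such that
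$$
u=\rho^\kappa g\ \text{ on }V\cap\BB,\qquad g\neq0\ \text{ almost everywhere on }V\cap\Sp.
$$
If $u$ is harmonic, then $\kappa=1$.
\end{lemma}
\begin{proof}
The integral representing $u$ is taken over the complement of a neighborhood of $\zeta_0$. It therefore defines a real analytic extension of $u$ to a neighborhood of $\zeta_0$, which vanishes on $\Sp$. The extension is not identically zero, since $u$ is real analytic and nonzero on $\BB$. In the coordinates $\rho(z)$ and $\zeta=z/|z|$, we can expand $u=\sum_{i\geq1}a_i(\zeta)\rho^i$ near $\zeta_0$, with real analytic coefficients. Let $\kappa$ be the least index for which $a_\kappa$ is not identically zero near $\zeta_0$, and set $g:=u/\rho^\kappa$. The first assertion follows, because the zero set of a nonzero real analytic function on a connected manifold has measure zero.

If $\kappa\geq2$, then
$$
\Delta(\rho^\kappa g)=4\kappa(\kappa-1)|z|^2\rho^{\kappa-2}g+O(\rho^{\kappa-1}).
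$$
For harmonic $u$, this would force $g=0$ on $V\cap\Sp$. Hence $\kappa=1$ in that case.
\end{proof}

\begin{theorem}\label{harm}
Let $u_1,\ldots,u_N$ be nonzero bounded harmonic functions on $\BB$, and let $U\subset\Sp$ be nonempty and open. Set
$$
J:=\{j:\ u_j^*=0\text{ almost everywhere on }U\},
$$
and assume that $\prod_{j\notin J}u_j^*$ is nonzero on a subset of $U$ of positive measure, the empty product being $1$. Then there is $c>0$ such that
$$
s_\ell(T_{u_1}\cdots T_{u_N})\geq c\,\ell^{-|J|/n},\qquad\ell\geq1.
$$
If some of the symbols are $\mathcal M$-harmonic instead, the estimate holds with $|J|$ replaced by some nonnegative integer.
\end{theorem}
\begin{proof}
Choose $\zeta_0\in U$ such that $\prod_{j\notin J}u_j^*$ is nonzero on a set of positive measure in every neighborhood of $\zeta_0$. For $j\in J$, take $\kappa_j$ and $g_j$ from Lemma \ref{order}, on a common neighborhood $V$ of $\zeta_0$. For $j\notin J$, take $\kappa_j:=0$ and $g_j:=u_j$. Conditions (i) and (ii) of Theorem \ref{local} hold. For harmonic symbols, $\kappa_1+\cdots+\kappa_N=|J|$.
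\end{proof}

The next theorem answers the question on the number of factors. It contains the results (a), (b), and (c) quoted in the Introduction.

\begin{theorem}\label{main}
Let $n,N\in\NN$ and $\alpha>-1$. Let $u_1,\ldots,u_N$ be bounded harmonic functions on $\BB$. Assume that there is a nonempty open set $U\subset\Sp$ such that all of them, with at most one exception, extend continuously to $\BB\cup U$. Then the following statements about $X:=T_{u_1}\cdots T_{u_N}$ on $A^2_\alpha$ are equivalent.
\begin{enumerate}
\item[(i)] $u_j=0$ for some $j$.
\item[(ii)] $X=0$.
\item[(iii)] $X$ has finite rank.
\item[(iv)] $\liminf_{\ell\to\infty}\ell^{N/n}s_\ell(X)=0$.
\end{enumerate}
The equivalence of {\rm(i)}, {\rm(ii)}, and {\rm(iii)} also holds for $\mathcal M$-harmonic symbols.
\end{theorem}
\begin{proof}
The implications (i)$\implies$(ii)$\implies$(iii)$\implies$(iv) are immediate. Assume that no $u_j$ is zero. Shrinking $U$ once for each continuous symbol, we may assume that each of these symbols either vanishes identically on $U$ or has no zeros on $U$. The exceptional symbol either vanishes almost everywhere on $U$ or is nonzero on a subset of $U$ of positive measure. In both cases, Theorem \ref{harm} applies. It shows that (iv) fails for harmonic symbols, since $|J|\leq N$, and that (iii) fails for $\mathcal M$-harmonic symbols.
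\end{proof}

Continuity entered the proof only through the zero sets. The following notion isolates what was used.

\begin{definition}
A function $\varphi\in L^\infty(\Sp)$ is interlaced on a nonempty open set $U\subset\Sp$ if both $\{\varphi=0\}$ and $\{\varphi\neq0\}$ meet every nonempty open subset of $U$ in positive measure.
\end{definition}

A function which is continuous at almost every point is interlaced on no open set. The same is true of a function whose zero set differs from a closed set by a null set.

\begin{corollary}\label{inter}
Let $u_1,\ldots,u_N$ be nonzero bounded harmonic or $\mathcal M$-harmonic functions on $\BB$ such that $T_{u_1}\cdots T_{u_N}$ has finite rank. Then every nonempty open subset of $\Sp$ contains an open set on which at least two of the functions $u_j^*$ are interlaced.
\end{corollary}
\begin{proof}
Start with the given open set and consider $j=1,\ldots,N$ in turn. If $u_j^*$ is not interlaced on the current set, pass to a nonempty open subset on which it is either zero almost everywhere or nonzero almost everywhere. On the final set $U$, each $u_j^*$ is of one of these two types or is interlaced. If at most one were interlaced, Theorem \ref{harm} would show that the product has infinite rank.
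\end{proof}

Our last result on the ball shows that the exponent in Theorem \ref{harm} is sharp.

\begin{proposition}
Let $u_1,\ldots,u_N$ be nonzero bounded harmonic functions whose boundary functions have pairwise disjoint closed supports. Then there are $c,C>0$ such that
$$
c\,\ell^{-(N-1)/n}\leq s_\ell(T_{u_1}\cdots T_{u_N})\leq C\,\ell^{-(N-1)/n},\qquad\ell\geq1.
$$
\end{proposition}
\begin{proof}
Let $X$ be the product. The lower bound follows from Theorem \ref{harm}, applied to the complement $U$ of the union of the supports of $u_2^*,\ldots,u_N^*$.

By \eqref{poisson}, every point of $\Sp$ has a neighborhood in which at least $N-1$ of the symbols are $O(\rho)$. If $f=O(\rho)$ on $\BB$, then $T_fD$ is bounded by \eqref{radial}, and so $s_\ell(T_f)=O(\ell^{-1/n})$. Write $1$ as a finite sum of characteristic functions $\chi$, one of which has compact support in $\BB$, while each of the others is supported in a sufficiently small ball centered on $\Sp$. For the first one, $T_\chi\in\cS$ by Lemma \ref{offdiag}. For the others, Lemma \ref{cut} and \eqref{fan} give $s_\ell(XT_\chi)=O(\ell^{-(N-1)/n})$. Since $X=\sum_\chi XT_\chi$, the upper bound follows from \eqref{fan}.
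\end{proof}

\section{Weighted multi-Toeplitz operators on the polydisc}

On the polydisc, the low degrees in one variable span a space of infinite dimension, so the rank estimate \eqref{rank} has no direct analogue. For smooth symbols it is not needed, and we can work with the homogeneous parts in one variable at a time.

For an integer $m\geq2$, let $A_m(\DD)$ be the space $A^2_{m-2}$ of the disc, so that $\|z^p\|^{-2}=\binom{p+m-1}{m-1}$. Let $E_s$ be the Toeplitz operator on $A_m(\DD)$ with symbol $z^s$ if $s\geq0$, and $\bar z^{|s|}$ if $s<0$. Then $E_sz^p=w_s(p)z^{p+s}$ for $p,p+s\geq0$, where
\begin{equation}\label{weights}
w_s(p)=1\quad(s\geq0),\qquad w_s(p)=\prod_{i=1}^{m-1}\left(1+\frac{s}{p+i}\right)\quad(s<0).
\end{equation}
We set $w_s(p):=0$ if $p<0$ or $p+s<0$, and note that $E_sz^p=0$ when $p+s<0$.

Fix $m_1,\ldots,m_k\geq2$. For $u\in C^\infty(\TT^k)$, the Toeplitz operator on $\otimes_{i=1}^kA_{m_i}(\DD)$ whose symbol is the $k$-harmonic extension of $u$ is
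$$
T_u=\sum_{(s_1,\ldots,s_k)\in\ZZ^k}\widehat u(s_1,\ldots,s_k)\,E_{s_1}\otimes\cdots\otimes E_{s_k}.
$$
This is a weighted multi-Toeplitz operator in the sense of \cite{Po}, and the summands are its multi-homogeneous parts.

\begin{theorem}
If $u_1,\ldots,u_N\in C^\infty(\TT^k)$ are nonzero, then $T_{u_1}\cdots T_{u_N}$ has infinite rank.
\end{theorem}
\begin{proof}
We use induction on $k$. The induction hypothesis is needed only in the weaker form that products in $k-1$ variables are nonzero. For $k=1$, this is the statement that a product of nonzero scalars is nonzero.

Put $m:=m_k$ and $\cK:=\otimes_{i<k}A_{m_i}(\DD)$. For a smooth symbol $u$, write $T_u=\sum_sU_s\otimes E_s$, where $U_s=T_{u^{(s)}}$ acts on $\cK$ and $u^{(s)}$ is the $s$-th Fourier coefficient of $u$ in the last variable. The norms $\|U_s\|$ decrease rapidly. Define
$$
u^-(\cdot,e^{i\theta}):=\sum_{s<0}s\,u^{(s)}e^{is\theta}.
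$$
If $u$ and $u^-$ both vanish on $\TT^{k-1}\times I$ for an arc $I$, then so does $\sum_{s>0}s\,u^{(s)}e^{is\theta}$, as one sees by differentiating $u$ in $\theta$. Boundary uniqueness for holomorphic functions then gives $u^{(s)}=0$ for $s\neq0$, and hence $u=0$. By successive shrinking, we can therefore find an arc $I$ and a set $J\subset\{1,\ldots,N\}$ such that, for all $e^{i\theta}\in I$,
\begin{enumerate}
\item[(a)] $u_j(\cdot,e^{i\theta})$ is not the zero function if $j\notin J$;
\item[(b)] $u_j(\cdot,e^{i\theta})$ is the zero function, and $u_j^-(\cdot,e^{i\theta})$ is not, if $j\in J$.
\end{enumerate}
Let $B_j(\theta)$ be the Toeplitz operator on $\cK$ with symbol $u_j(\cdot,e^{i\theta})$ in case (a), and $u_j^-(\cdot,e^{i\theta})$ in case (b). By the induction hypothesis, $B(\theta):=B_1(\theta)\cdots B_N(\theta)\neq0$ on $I$. Shrinking $I$ again, we find $\xi\in\cK$ with $B(\theta)\xi\neq0$ throughout $I$.

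For a smooth $\cK$-valued function $\varphi=\sum_t\varphi_te^{it\theta}$ and $R\in\NN$, set
$$
\iota_R\varphi:=\|z^R\|^{-1}\sum_{t\geq-R}\varphi_t\otimes z^{R+t}.
$$
For $t\geq-R$, the ratio $\|z^{R+t}\|^2/\|z^R\|^2$ is at most $(1+|t|)^{m-1}$, and it tends to $1$ as $R\to\infty$. Hence $\|\iota_R\varphi\|\to\|\varphi\|_{L^2}$.

Let $\nu:=|J|$. Expanding \eqref{weights} in powers of $1/R$, we obtain
\begin{equation}\label{expansion}
w_s(R+t)=\sum_{l=0}^{\nu}R^{-l}\pi_l(s,t)+O\left(\left(\frac{1+|s|+|t|}{R}\right)^{\nu+1}\right)
\end{equation}
uniformly in $s,t\in\ZZ$ for large $R$. Here $\pi_0=1$. For $l\geq1$, the function $\pi_l$ vanishes when $s\geq0$ and is given by a polynomial of degree at most $l$ when $s<0$. In particular, $\pi_1=(m-1)s$ for $s<0$. Indeed, for $|s|+|t|\leq R/2$, relation \eqref{expansion} is Taylor's formula. For $|s|+|t|>R/2$, every term in it is dominated by the error term, because $0\leq w_s\leq1$.

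Since $U_s$ and $\varphi_t$ decrease rapidly, \eqref{expansion} implies that
$$
T_u\iota_R\varphi=\sum_{l=0}^\nu R^{-l}\iota_R(L_l\varphi)+O(R^{-\nu-1}),\qquad
L_l\varphi:=\sum_{s,t}\pi_l(s,t)U_s\varphi_te^{i(s+t)\theta}.
$$
Each $L_l$ is a differential operator with smooth coefficients, so it does not enlarge supports. The operator $L_0$ is the multiplication by $T_{u(\cdot,e^{i\theta})}$, and $L_1$ is the multiplication by $(m-1)T_{u^-(\cdot,e^{i\theta})}$.

Apply this expansion to each factor of $X:=T_{u_1}\cdots T_{u_N}$, starting with a function $\varphi$ supported in $I$. Any term which uses $L_0$ for an index $j\in J$ vanishes. Up to order $R^{-\nu}$, the only remaining term uses $L_1$ for $j\in J$ and $L_0$ for $j\notin J$. Consequently,
$$
\lim_{R\to\infty}R^\nu\|X\iota_R\varphi\|=(m-1)^\nu\|B\varphi\|_{L^2}.
$$
Take $\varphi=\psi\xi$, with $\psi$ in a finite dimensional subspace of $C_c^\infty(I)$. The limit is a positive definite norm on that subspace, so $\psi\mapsto X\iota_R(\psi\xi)$ is injective on it for large $R$. The dimension of the subspace is arbitrary, and hence $X$ has infinite rank.
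\end{proof}

\end{document}
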